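\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\begin{document}

\title[Helmholtz equations with a steplike potential]{Optimal Limiting Absorption Principles for Helmholtz equations with a steplike potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
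We study $-\Delta u+Vu-\lambda u=f$ on $\R^n$ for potentials that depend on one variable and approach different constants at $\pm\infty$. Under a first moment condition we prove $L^p-L^q$ resolvent estimates that are uniform in the complex plane. For every frequency in the spectrum we determine all exponents for which the Limiting Absorption Principle holds, allowing for thresholds, resonances and guided modes. The moment condition is optimal. For monotone potentials no rate of convergence is needed, and the optimal selfdual range in this class starts at $q=\frac{6n+4}{3n-4}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Limiting Absorption Principle (LAP) in Lebesgue spaces for $H=-\Delta+V$ on $\R^n$, $n\geq 2$. Points are written as $(x,y)\in\R^{n-1}\times\R$, and $V=V(y)$ is always bounded and real-valued. The model case is the step
\[
 V_*(y)=\begin{cases}V_1&\text{if }y>0,\\ V_2&\text{if }y<0,\end{cases}\qquad V_1>V_2 .
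\]
With $\cR(z):=(H-z)^{-1}$, the problem is to find the set
\[
 \cL(\lambda):=\Big\{(p,q)\in[1,\infty]^2:\ \sup_{0<|\eps|\leq1}\|\cR(\lambda+i\eps)\|_{L^p\to L^q}<\infty\Big\}.
\]
We abbreviate $\sigma:=\frac1p-\frac1q$ and put
\begin{align*}
 \mathcal P_n&:=\Big\{(p,q):\ \frac1p>\frac{n+1}{2n},\ \frac1q<\frac{n-1}{2n},\ \sigma\geq\frac2{n+1}\Big\},\\
 \cD_n&:=\Big\{(p,q)\in\mathcal P_n:\ \sigma\leq\frac2n,\ (p,q)\neq(1,\infty)\Big\}.
\end{align*}
For a constant potential $V<\lambda$ one has $\cL(\lambda)=\cD_n$ by the work of Kenig, Ruiz and Sogge, Guti\'errez and Ev\'equoz, see Theorem~\ref{thm:free}.

For $V=V_*$ and $\lambda>V_1$, Mandel and Scheider \cite[Theorem~1]{MS} showed that $\cL(\lambda)$ contains the pairs in $\cD_n$ with $p',q>\frac{2(n+2)}n$, and that the resolvents converge weakly. They obtained all of $\cD_n$ under the Restriction Conjecture. Proofs of that conjecture have now appeared in the preprints \cite{OAI,Chu}, so we regard this case as settled. The frequencies $\lambda\leq V_1$ and estimates uniform in $z\in\C$ were left open in \cite{MS}, and the method relies on an explicit formula for the resolvent.

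We answer both questions, without any restriction theorem, for all potentials with
\begin{equation}\label{eq:moment}
 \int_\R(1+|y|)\,|Q(y)|\,dy<\infty,\qquad Q:=V-V_* .
\end{equation}
Let $h:=-\partial_y^2+V$ on $L^2(\R)$, and let $\cE$ be the set of its eigenvalues below $V_2$. These correspond to guided modes travelling along the interface. The projection $P_c:=1_{[V_2,\infty)}(h)$ removes them. If $V\geq V_2$, then $\cE=\emptyset$ and $P_c=1$. We measure the distance to the thresholds by $\delta(z):=\min\{|z-V_1|,|z-V_2|\}$.

\begin{thm}\label{thm:1}
Let $n\geq2$, assume \eqref{eq:moment} and let $(p,q)\in\cD_n$. Then
\begin{equation}\label{eq:main}
 \|\cR(z)P_c\|_{L^p\to L^q}\les\delta(z)^{\frac n2(\frac1p-\frac1q)-1}\qquad\text{for all }z\in\C\setminus\R .
\end{equation}
For $\lambda\in\R\setminus\{V_1,V_2\}$ the operators $\cR(\lambda\pm i\eps)P_c:L^p\to L^q$ converge strongly as $\eps\searrow0$, and in norm if $\sigma>\frac2{n+1}$. If $\sigma=\frac2n$, they also converge strongly for $\lambda\in\{V_1,V_2\}$.
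\end{thm}

Threshold resonances are not excluded. Theorem~\ref{thm:1} leads to a description of $\cL(\lambda)$ on the whole spectrum of $H$. It involves two more sets, both empty for $n=2$:
\[
 \cS:=\Big\{1<p<q<\infty,\ \sigma=\frac2n\Big\},\qquad
 \mathcal G:=\Big\{(p,q)\in\cS:\ \frac1{p'},\frac1q<\frac{n-2}{2(n-1)}\Big\}.
\]

\begin{thm}\label{thm:2}
Let $n\geq2$ and assume \eqref{eq:moment}. Then $\cE$ is finite.
\begin{itemize}
\item[(i)] If $\cE=\emptyset$, then $\cL(\lambda)=\cD_n$ for $\lambda\in(V_2,\infty)\setminus\{V_1\}$, while $\cL(V_1)=\cD_n\cap\cS$ and $\cL(V_2)=\cS$.
\item[(ii)] If $\cE\neq\emptyset$, then $\cL(\lambda)=\mathcal G$ for $\lambda\in(\min\cE,\infty)\setminus\cE$, and $\cL(\lambda)=\emptyset$ for $\lambda\in\cE$.
\end{itemize}
\end{thm}

The dependence on $z$ in \eqref{eq:main} is exact as well.

\begin{cor}\label{cor:1}
Assume \eqref{eq:moment}, $\cE=\emptyset$ and $(p,q)\in\cD_n$. Then $\|\cR(z)\|_{L^p\to L^q}$ is bounded above and below by positive multiples of $\delta(z)^{n\sigma/2-1}$ on $\C\setminus\R$. For $V=V_*$ the constants depend only on $n,p,q$.
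\end{cor}

Next we drop condition \eqref{eq:moment}. For a monotone transition from $V_2$ to $V_1$, however slow or rough, a LAP persists beyond the exponent
\[
 q_*:=\frac{6n+4}{3n-4},\qquad\text{which satisfies}\quad\frac{2(n+1)}{n-1}<q_*<\frac{2n}{n-2}.
\]

\begin{thm}\label{thm:3}
Let $n\geq2$, let $V$ be nondecreasing with $V(-\infty)=V_2$, $V(\infty)=V_1$, and let $\lambda\in(V_2,\infty)\setminus\{V_1\}$. Then $\cL(\lambda)$ contains all $(p,q)\in\cD_n$ with $p',q\in[q_*,\infty)$. For these pairs $\cR(\lambda\pm i\eps)$ converges in the weak operator topology as $\eps\searrow0$.
\end{thm}

Neither the exponent $q_*$ nor the weight in \eqref{eq:moment} can be improved.

\begin{thm}\label{thm:4}
In each of the following cases there is a piecewise constant $V\geq V_2$, with limits $V_2,V_1$ at $-\infty,+\infty$, for which the assertion holds for all $n\geq 2$ and $\lambda>V_2$.
\begin{itemize}
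\item[(i)] $V$ is nondecreasing, and $\sigma\geq\frac6{3n+2}$ on $\cL(\lambda)$. In particular $(q',q)\notin\cL(\lambda)$ for $q<q_*$.
\item[(ii)] For a given weight $0\leq w(y)=o(|y|)$ we have $\int w|Q|<\infty$, and $\cL(\lambda)$ contains no pair with $\sigma=\frac2{n+1}$.
\item[(iii)] $Q(y)=O(y^{-2}\log^4|y|)$ and $\cL(\lambda)\subset\cS$. In particular no $L^p-L^q$-LAP holds for $n=2$.
\end{itemize}
\end{thm}

Thus the selfdual range for the class of monotone potentials is known exactly. We do not determine all non-selfdual pairs for this class. The number $q_*$ also arises from whispering gallery modes on manifolds with boundary \cite{SmS}.

\medskip

Apart from \cite{MS}, the closest earlier work is by D'Ancona and Selberg \cite{DS}. They proved $\|e^{ith}P_c\|_{L^1\to L^\infty}\les|t|^{-1/2}$ when $Q$ has a finite second moment. Through Strichartz estimates this yields \eqref{eq:main} for such potentials on part of the line $\sigma=\frac2n$. The full range requires an additional gain from the oscillation in $t$. We obtain it using the concavity of the transmitted phase, which was also exploited in \cite{DS}. Wiener algebra methods under a first moment condition were developed in \cite{EKMT} for $V_1=V_2$, and the threshold behaviour of the Wronskian for steplike potentials was studied in \cite{Akt}. Our interpolation scheme follows \cite{Gut,BS} and rests on Bourgain's summation argument. For Theorem~\ref{thm:3} we adapt the interaction Morawetz estimates of \cite{PV,CGT} to the planar Helmholtz equation and lift the result to higher dimensions.

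\medskip

Section~\ref{sec:rep} contains a representation formula for the Green function of $h$. In Section~\ref{sec:main} we state the two key estimates and deduce Theorem~\ref{thm:1} and Corollary~\ref{cor:1}. The other theorems are proved in Sections~\ref{sec:2}--\ref{sec:4}, and the key estimates in the last two sections.

We write $d=n-1$, $D=-i\nabla_x$, and $\|\cdot\|_{p\to q}$ for operator norms. The frequency variable of $x$ is $\xi$. Implicit constants may depend on $n,p,q,V$, and in Sections~\ref{sec:3} and~\ref{sec:4} also on $\lambda$. By complex conjugation it suffices to treat $\Imag z>0$.

\section{The representation formula}\label{sec:rep}

We assume \eqref{eq:moment}. For $\Imag\zeta\geq0$ let $k_j=\sqrt{\zeta-V_j}$ be the root in the closed first quadrant. Real values of $\zeta$ are denoted by $E$. For $j=1,2$ let $\mathcal K_j\subset L^\infty(\R)$ be the weak-$*$ closed absolutely convex hull of the functions
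\begin{equation}\label{eq:atoms}
 1_I(E)\,e^{i(a\Real k_1(E)+b\Real k_2(E))},\qquad I\text{ an interval},\quad a,b\geq0,\quad b=0\text{ if }j=1 .
\end{equation}
This set is weak-$*$ compact and closed under products. Hence it is the unit ball of a commutative unital Banach algebra $\cA_j\subset L^\infty(\R)$, and $\cA_1\subset\cA_2$.

By the layer cake formula, $\mathcal K_j$ contains all monotone functions with values in $[0,1]$. So $\cA_j$ contains the space $BV$ of functions of bounded variation, whose closure we call $\cA_j^0$. In particular, bounded rational expressions in $k_1,k_2$ lie in $\cA_j^0$.

\begin{lem}\label{lem:wiener}
If $F\in\cA_j^0$ and $|F|\geq c>0$, then $1/F\in\cA_j$.
\end{lem}
\begin{proof}
Choose $G\in BV$ with $\|F-G\|_{\cA_j}\leq c/3$. Then $(G-w)^{-1}\in BV$ for $|w|<2c/3$. Every character $\chi$ of $\cA_j$ therefore satisfies $|\chi(G)|\geq2c/3$, so $\chi(F)\neq0$.
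\end{proof}

Let $\cW$ be the Banach algebra of functions $w(k)=\int_{[0,\infty)}e^{iks}d\mu(s)$ on $\{\Imag k\geq0\}$, normed by the total variation of $\mu$. Let $\cW_0$ be the subalgebra where $\mu\in\C\delta_0+L^1$. Since $e^{-s\Imag k_j}$ is monotone in $E$, we have $e^{isk_j}\in\mathcal K_j$ for $s\geq0$. Consequently
\[
 \|w(k_j)\|_{\cA_j}\leq\|w\|_{\cW},\qquad w(k_j)\in\cA_j^0\quad\text{if }w\in\cW_0 .
\]
The second claim follows by approximating the density of $\mu$ by test functions.

Let $\psi_1,\psi_2$ be the Jost solutions of $-\psi''+V\psi=\zeta\psi$, which behave like $e^{ik_1y}$ at $+\infty$ and like $e^{-ik_2y}$ at $-\infty$, respectively. We use the following classical facts, see \cite[Section~2]{DT}. As functions of $k_1$,
\begin{equation}\label{eq:jost}
 e^{-ik_1y}\psi_1(y)\text{ is bounded in }\cW_0\text{ for }y\geq0,\qquad\psi_1'(0)-ik_1\in\cW_0 .
\end{equation}
Moreover $\psi_1(0)\to1$ as $|k_1|\to\infty$, and $\psi_1'\in L^1(0,\infty)$ if $k_1=0$. The claims about $\psi_1'$ follow from $\psi_1'(y)=ik_1e^{ik_1y}-\int_y^\infty\cos(k_1(s-y))Q\psi_1\,ds$. The reflected statements hold for $\psi_2$.

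With $[u,v]:=uv'-u'v$, the kernel of $(h-\zeta)^{-1}$ is symmetric and equals
\[
 \Gamma(\zeta;y,y')=\frac{\psi_1(y)\psi_2(y')}{W(\zeta)}\quad(y\geq y'),\qquad W:=[\psi_1,\psi_2].
\]
We denote the kernel of $(h-\zeta)^{-1}P_c$ by $\Gamma_c$.

\begin{prop}\label{prop:rep}
The set $\cE$ is finite. The kernel $\Gamma_c$ extends continuously to $\{\Imag\zeta\geq0\}\setminus\{V_1,V_2\}$, and $|\Gamma_c(\zeta;y,y')|\les\delta(\zeta)^{-1/2}$ for $0\leq\Imag\zeta\leq1$. On the real axis
\begin{equation}\label{eq:rep}
 \Gamma_c(\cdot\,;y,y')=\frac{F_1^{y,y'}}{k_1}+\frac{F_2^{y,y'}}{k_2},\qquad\sup_{y,y'\in\R}\|F_j^{y,y'}\|_{\cA_j}<\infty .
\end{equation}
\end{prop}

\begin{proof}
\emph{The Wronskian.} By \eqref{eq:jost}, $W/(k_2+i)$ belongs to $\cA_2^0$, is continuous on the closed upper half-plane, and tends to $-2i$ at infinity. The identity $(\Imag\bar\psi\psi')'=-\Imag\zeta\,|\psi|^2$ gives
\begin{equation}\label{eq:flux}
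 \Imag(\bar\psi_1\psi_1')(0)\geq0\geq\Imag(\bar\psi_2\psi_2')(0).
\end{equation}
The second inequality is strict unless $\zeta\in(-\infty,V_2]$. Hence $W$ vanishes only on $\cE$ and possibly at $V_2$.

Suppose that $W(V_2)=0$, and let $\psi_0$ be the solution $\psi_2$ for $\zeta=V_2$. Differentiation shows
\[
 \Big(e^{-ik_2y}\big([\psi_0,\psi_2]+ik_2\psi_0\psi_2\big)\Big)'=2ik_2\,e^{-ik_2y}\psi_0'\psi_2 .
\]
The differentiated expression vanishes at $-\infty$. Therefore
\[
 [\psi_0,\psi_2](0)=-ik_2\,w(k_2),\qquad w:=\psi_0(0)\psi_2(0)-2\int_{-\infty}^0e^{-ik_2y}\psi_0'\psi_2\,dy .
\]
Here $w\in\cW_0$ because $\psi_0'\in L^1(-\infty,0)$, and $w(0)=\psi_0(-\infty)^2=1$. Since $V_1>V_2$, the Cauchy data of $\psi_1$ at $y=0$ are holomorphic near $\zeta=V_2$. At $\zeta=V_2$ they equal those of $\gamma\psi_0$ for some $\gamma\neq0$. So there are holomorphic functions $c_1,c_2$ such that, near $V_2$,
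\[
 W/k_2=-i\gamma\,w(k_2)+k_2\big(c_1(\zeta)\psi_2(0)+c_2(\zeta)\psi_2'(0)\big).
\]
Thus $W/k_2$ belongs to $\cA_2^0$ and has a nonzero limit at $V_2$.

In either case the zeros of $W$ accumulate neither at $V_2$ nor at $-\infty$, so $\cE$ is finite by analyticity. Let $I_0\subset(-\infty,V_2)$ be a compact interval containing $\cE$ in its interior. Call a function of $\zeta$ \emph{$j$-admissible} if, uniformly in the parameters $y,y'$, it is bounded on $\{\Imag\zeta\geq0,\ \Real\zeta\notin I_0\}$ and its product with $1_{\R\setminus I_0}$ is bounded in $\cA_j$. We apply Lemma~\ref{lem:wiener} to $W/(k_2+i)$ if $W(V_2)\neq0$, and to $W/k_2$ otherwise, after replacing the values on $I_0$ by $1$. It follows that $k_2/W$ is $2$-admissible. By \eqref{eq:jost}, so is $k_2\Gamma$ for $y\geq0\geq y'$.

\emph{Points on the same side.} Let $\theta$ solve the differential equation with $\theta(0)=1$, $\theta'(0)=-i$. By \eqref{eq:flux}, the function $W_1:=[\psi_1,\theta]=-i\psi_1(0)-\psi_1'(0)$ has no zeros for $\Imag\zeta\geq0$. Also $W_1/(k_1+i)$ lies in $\cA_1^0$ and tends to $-i$ at infinity. Hence $(k_1+i)/W_1$ is $1$-admissible.

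For $y\geq0$ put $\Theta(y):=e^{ik_1y}\theta(y)$ and $\nu(y):=\int_0^ye^{2ik_1s}ds$. Then
\[
 \Theta(y)=\tfrac12(1+e^{2ik_1y})-i\nu(y)+\int_0^y\nu(y-s)Q(s)\Theta(s)\,ds .
\]
Since $\|\nu(y)\|_\cW=y$, iteration and \eqref{eq:moment} give $\|\Theta(y)\|_\cW\les1+y$. We insert this bound into the integral and use $\|k_1\nu(y)\|_\cW\leq1$. This shows that $k_1\Theta(y)/(k_1+i)$ is $1$-admissible.

From $W_1\psi_2=W\theta+[\psi_2,\theta]\psi_1$ we obtain, for $y\geq y'\geq0$,
\[
 \Gamma=\frac1{k_1}\Big(e^{-ik_1y'}\psi_1(y)\,\frac{k_1\Theta(y')}{W_1}\Big)
 +\frac1{k_2}\Big(\psi_1(y)\psi_1(y')\,\frac{[\psi_2,\theta]}{W_1}\,\frac{k_2}W\Big).
\]
The first bracket is $1$-admissible. The second is $2$-admissible because $[\psi_2,\theta]/(k_2+i)$ is. For $0\geq y\geq y'$ we exchange the roles of $\psi_1,\psi_2$ and take $\theta'(0)=i$. Then both terms are $2$-admissible functions divided by $k_2$.

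\emph{The eigenvalues.} The difference $\Gamma-\Gamma_c$ is a finite sum of terms $\phi_E(y)\phi_E(y')/(E-\zeta)$ with $E\in\cE$ and bounded $\phi_E$. So $k_2(\Gamma-\Gamma_c)$ is $2$-admissible. For $\Real\zeta\in I_0$, the operators $(h-\zeta)^{-1}P_c$ and $(h-\zeta)^{-2}P_c$ are uniformly bounded from $H^{-1}(\R)$ to $H^1(\R)$, hence from $L^1$ to $L^\infty$. Thus $\Gamma_c$ and $\partial_\zeta\Gamma_c$ are bounded there, and $1_{I_0}k_2\Gamma_c$ is bounded in $BV$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1} and Corollary~\ref{cor:1}}\label{sec:main}

Fix a radially nonincreasing $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ for $|\xi|\leq1$ and $\chi=0$ for $|\xi|\geq2$. Put $P_{\leq N}:=\chi(D/N)$ and $P_N:=P_{\leq N}-P_{\leq N/2}$. These operators commute with $H$ and $P_c$. We decompose $\cR(z)=i\int_0^\infty e^{it(z-H)}dt$ dyadically in $\xi$ and in $t$. From now on $\beta$ denotes an arbitrary function in $C_c^\infty((\frac12,2))$.

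\begin{prop}\label{prop:decay}
Assume \eqref{eq:moment} and $\Imag z>0$. Let $A=P_NP_c$ with $N>0$, or $A=P_{\leq N}P_c$ with $0<N\leq\delta(z)^{1/2}$. Then for all $T>0$
\[
 \Big\|A\int\beta(t/T)e^{it(z-H)}dt\Big\|_{1\to\infty}\les\|\beta\|_{C^2}N^{n-2}\min\big\{(N^2T)^{\frac12},(N^2T)^{-\frac{n-1}2}\big\}.
\]
\end{prop}

The second proposition turns such bounds into resolvent estimates.

\begin{prop}\label{prop:interp}
Let $\mathsf H$ be selfadjoint on $L^2(\R^n)$, let $0\leq A\leq1$ commute with $\mathsf H$, and let $\Imag z>0$, $1\leq r<2$, $\alpha>0$. Assume that for all $\beta$ and $T>0$
\begin{equation}\label{eq:hyp}
 \Big\|A\int\beta(t/T)e^{it(z-\mathsf H)}dt\Big\|_{r\to r'}\leq C\|\beta\|_{C^2}T^{-\alpha}.
\end{equation}
\begin{itemize}
\item[(i)] $A(\mathsf H-z)^{-1}:L^{p_0}\to L^{p_0'}$ is bounded, where $\frac1{p_0}=\frac1{1+\alpha}(\frac1r+\frac\alpha2)$.
\item[(ii)] Let $r=1$, $\alpha=\frac{n-1}2$, and let \eqref{eq:hyp} also hold with $T^{1/2}$ in place of $T^{-\alpha}$. Then $A(\mathsf H-z)^{-1}:L^p\to L^q$ is bounded for all $(p,q)\in\mathcal P_n$.
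\end{itemize}
The bounds depend only on $C$ and the exponents.
\end{prop}

\noindent\textbf{Proof of Theorem~\ref{thm:1}.}
Let $A$ be as in Proposition~\ref{prop:decay}. After dilating $\R^n$ by the factor $N$ and dividing $H$ and $z$ by $N^2$, Proposition~\ref{prop:interp}(ii) applies. It gives
\begin{equation}\label{eq:piece}
 \|A\cR(z)\|_{p\to q}\les N^{n\sigma-2}\qquad\text{for }(p,q)\in\mathcal P_n .
\end{equation}
Let $N_0=\delta(z)^{1/2}$ and write $1=P_{\leq N_0}+\sum_NP_N$, where $N=2N_0,4N_0,\dots$. For $\sigma<\frac2n$, summing \eqref{eq:piece} yields \eqref{eq:main}. For $\sigma=\frac2n$ we have $1<p<2<q<\infty$. With $\tilde P_N=P_{N/2}+P_N+P_{2N}$, the Littlewood--Paley inequality in $x$ and Minkowski's inequality give
\[
 \Big\|\sum_NP_N\cR(z)P_cf\Big\|_q^2\les\sum_N\|P_N\cR(z)P_c\tilde P_Nf\|_q^2\les\sum_N\|\tilde P_Nf\|_p^2\les\|f\|_p^2 .
\]
This proves \eqref{eq:main}.

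We turn to convergence. For $\eta>0$, passing to $\cR(z)-\cR(z+i\eta)$ inserts the factor $1-e^{-\eta t}$ into the time integral. On $t\sim T$ its rescaled $C^2$-norm is $O((\eta T)^{1/4})$. Summing Proposition~\ref{prop:decay} over dyadic $T$, we get
\[
 \|A(\cR(z)-\cR(z+i\eta))\|_{1\to\infty}\les N^{n-2}(\eta/N^2)^{1/4}.
\]
Every pair in $\cD_n$ with $\sigma>\frac2{n+1}$ is obtained by interpolation between $(1,\infty)$ and another pair in $\mathcal P_n$. For such pairs there is thus $c>0$ with
\begin{equation}\label{eq:cauchy}
 \|A(\cR(z)-\cR(z+i\eta))\|_{p\to q}\les N^{n\sigma-2}(\eta/N^2)^c .
\end{equation}
If $z=\lambda+i\eps$ and $\delta(\lambda)>0$, we take $N_0=\delta(\lambda)^{1/2}$ and sum \eqref{eq:cauchy} to obtain norm convergence.

If $\sigma=\frac2{n+1}$, then $(\tilde p,q)\in\cD_n$ for $\tilde p$ slightly smaller than $p$. So we have convergence on the dense subspace $L^p\cap L^{\tilde p}$. If $\sigma=\frac2n$ and $\lambda$ is arbitrary, \eqref{eq:cauchy} gives convergence on finite sums of functions $P_Nf$, which are dense in $L^p$. In both cases \eqref{eq:main} implies strong convergence. \qed

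\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:1}.}
The translates $V(\cdot+\tau)$ tend to $V_1$ or $V_2$ in $L^2_{\rm loc}$ as $\tau\to\pm\infty$. The corresponding operators converge on the common core $C_c^\infty(\R^n)$, hence in the strong resolvent sense. Therefore
\begin{equation}\label{eq:lower}
 \|\cR(z)\|_{p\to q}\geq\|(-\Delta+V_j-z)^{-1}\|_{p\to q}\qquad(j=1,2,\quad1\leq p,q\leq\infty).
\end{equation}
Testing with $(-\Delta+V_j-z)u$, where $u$ is a bump function of width $|z-V_j|^{-1/2}$, gives the lower bound. The upper bound is \eqref{eq:main}. For $V=V_*$, a dilation and a shift of $z$ reduce both bounds to $V_1=1$, $V_2=0$. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

We use the following facts from \cite{KRS,Gut,Ev}; see \cite{KL} for the necessity statements.

\begin{thm}[Kenig--Ruiz--Sogge, Guti\'errez, Ev\'equoz]\label{thm:free}
Let $m\geq2$ and $\zeta\in\C\setminus\R$. The norm of $(-\Delta-\zeta)^{-1}:L^p(\R^m)\to L^q(\R^m)$ is finite if and only if $0\leq\sigma<\frac2m$, or $\sigma=\frac2m$ and $1<p<q<\infty$. For fixed $\Real\zeta>0$ it stays bounded as $\Imag\zeta\to0$ if and only if $(p,q)\in\cD_m$. For these pairs it is $O(|\zeta|^{m\sigma/2-1})$ on $\C\setminus\R$.
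\end{thm}

For $m=1$ the explicit kernel shows that $\cD_m$ has to be replaced by $\{(1,\infty)\}$. For every $m$, boundedness as $\zeta=i\eps\to0$ requires $\sigma\geq\frac2m$ by scaling.

\medskip
(i) All necessary conditions follow from these facts and \eqref{eq:lower}. For $\lambda>V_2$ they are sufficient by Theorem~\ref{thm:1}. It remains to treat $\lambda=V_2$ and $n\geq3$. From $h\geq V_2$ we get $0\leq e^{-t(h-V_2)}\leq t^{-1}(h-V_2+t^{-1})^{-1}$ as operators. Proposition~\ref{prop:rep} then gives
\[
 \|e^{-t(h-V_2)}\|_{1\to\infty}\les t^{-1/2}\qquad(t>0).
\]
For a nonnegative Schr\"odinger operator, this estimate implies the kernel bound $Ct^{-1/2}e^{-c|y-y'|^2/t}$, see \cite[Sections 3 and 4]{CS}. Hence
\[
 |\cR(V_2+i\eps)f|\leq\int_0^\infty e^{-t(H-V_2)}|f|\,dt\les|\cdot|^{2-n}*|f|,
\]
and the Hardy--Littlewood--Sobolev inequality yields $\cS\subset\cL(V_2)$.

(ii) Let $\pi_E$ be the projection onto the eigenfunction $\phi_E\in L^1(\R)\cap L^\infty(\R)$. Then
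\[
 \cR(z)=\cR(z)P_c+\sum_{E\in\cE}(-\Delta_x+E-z)^{-1}\otimes\pi_E .
\]
For $n\geq3$ we have $\mathcal G=\cD_{n-1}\cap\{\sigma\leq\frac2n\}\subset\cD_n\cap\cS$. So Theorems~\ref{thm:1} and~\ref{thm:free} give $\mathcal G\subset\cL(\lambda)$ for $\lambda\notin\cE$.

Conversely, let $(p,q)\in\cL(\lambda)$. By \eqref{eq:lower}, $\sigma\leq\frac2n$ and $(p,q)\neq(1,\infty)$. Testing with functions $f(x)\phi_E(y)$ shows that each $(-\Delta_x+E-\lambda-i\eps)^{-1}$ is bounded from $L^p(\R^d)$ to $L^q(\R^d)$ uniformly in $\eps$. For $\lambda>\min\cE$ this forces $(p,q)\in\mathcal G$. For $\lambda\in\cE$ it forces $\sigma\geq\frac2{n-1}$, which is impossible. \qed

\section{Proof of Theorem~\ref{thm:3}}\label{sec:3}

We begin with some reductions. Weak convergence follows from the uniform bound. Indeed, $\langle e^{-itH}f,g\rangle$ is integrable in $t$ if $f,g$ are products $u(x)\phi(y)$ with $\hat u\in C_c^\infty(\R^d\setminus\{0\})$ and $\phi\in C_c^\infty(\R)$. These products span a dense subspace of $L^r$ for $1<r<\infty$.

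For the uniform bound it suffices to treat $q=p'=q_*$. To see this, let $z_0=V_2-1$ and combine $|\cR(z_0)f|\leq(1-\Delta)^{-1}|f|$ with
\[
 \cR(z)=\cR(z_0)+(z-z_0)\cR(z_0)^2+(z-z_0)^2\cR(z_0)\cR(z)\cR(z_0).
\]
Since $H^1(\R^n)\subset L^{q_*}$, we may take $z=\lambda+i\eps$ with $\eps>0$ small. We may also assume that $V$ is smooth, because the constants below are uniform under mollification and the resolvents converge strongly.

If $\lambda>V_1$, fix $a>0$ with $V\leq\lambda-64a^2$ on $\R$. If $\lambda<V_1$, fix $a>0$ and $y_0<y_1$ such that this inequality holds for $y\leq y_0$, and $V\geq\lambda+a^2$ for $y\geq y_1$. Put
\[
 b:=\sqrt{\lambda-V_2},\quad P:=P_{\leq2b}-P_{\leq2a},\quad\Pi:=1_{[a^2,\infty)}(\lambda-h),\quad B:=(\lambda-h)^{1/2}\Pi .
\]
Then $a\leq B\leq b$ on the range of $\Pi$. On the range of $1-P_{\leq2a}-P\Pi$ we have $H-\lambda\geq3a^2$, so this part of $\cR(z)$ is uniformly bounded from $H^{-1}$ to $H^1$. It remains to estimate $P\Pi\cR(z)$ and $P_{\leq2a}\cR(z)$.

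\begin{lem}\label{lem:L8}
We have $\|e^{isB}\Pi\phi\|_{L^8(\R_s\times\R_y)}\les\|\phi\|_2$.
\end{lem}
\begin{proof}
Let $\|\phi\|_2\leq1$ and $u=e^{isB}\Pi\phi$. Then $u_{ss}+u_{yy}+(\lambda-V)u=0$, and $u,u_s,u_{ss}$ are bounded in $H^2(\R_y)$. In this proof $\nabla$ and $\Delta$ refer to $(s,y)$. Put
\begin{gather*}
 \rho=|u|^2,\quad m=\Imag(\bar uu_s),\quad j=\Imag(\bar uu_y),\quad\mu=2\Real(\bar u_su_y),\\
 \tau=|u_y|^2-|u_s|^2+(\lambda-V)\rho=2|u_y|^2-\tfrac12\Delta\rho .
\end{gather*}
The equation gives $m_s+j_y=0$ and $\mu_s+\tau_y=-V'\rho$. Integrating the second identity and using $V'\geq0$, we get $\iint|V'|\rho\les1$. The function $M(s,y)=\int_{-\infty}^ym$ is bounded, and
\[
 \frac d{ds}\int M\mu\,dy=\int(m\tau-j\mu)\,dy-\int MV'\rho\,dy .
\]
So the integral of $m\tau-j\mu$ over $\Omega=(-S,S)\times\R$ is bounded independently of $S$.

Taking the imaginary part of $(\bar uu_y)(\bar u_yu_s)$, we find
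\[
 m\tau-j\mu=\tfrac12\rho_y(m_y-j_s)-\tfrac12m\Delta\rho .
\]
We integrate by parts and use $j_y=-m_s$. All boundary terms are bounded, and we arrive at
\[
 \Big|\int_\Omega\nabla\rho\cdot\nabla m\Big|\leq C .
\]
Let $K<\infty$ be the supremum of $\|\nabla\rho\|_{L^2(\Omega)}$ over all $\|\phi\|_2\leq1$. We can write
\[
 m=\Real(\bar uBu)=\tfrac{b+a}2\rho+\tfrac{b-a}2\Real(\bar uv),\qquad v=e^{isB}\Pi\tilde\phi,\quad\|\tilde\phi\|_2\leq1 .
\]
Polarization and the parallelogram law give $\|\nabla\Real(\bar uv)\|_{L^2(\Omega)}\leq K$. Hence $\frac{b+a}2K^2\leq C+\frac{b-a}2K^2$, that is, $K^2\leq C/a$. The claim now follows from the one-dimensional inequality $\int\rho^4dy\les(\int\rho\,dy)^2\int\rho_y^2\,dy$.
\end{proof}

If $w$ is the Fourier transform of a finite measure $\nu$ on $\R$, then Lemma~\ref{lem:L8} and its dual imply
\begin{equation}\label{eq:TT}
 \Big\|\int w(s-s')e^{i(s-s')B}B^{-1}\Pi f(s')\,ds'\Big\|_{L^8(\R^2)}\les\|\nu\|\,\|f\|_{L^{8/7}(\R^2)} .
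\end{equation}

\noindent\textbf{Intermediate frequencies.}
Put $A:=aB^{-1}P\Pi$, $\mathsf H:=|D|-B$ and $G:=A(\mathsf H-i\eps)^{-1}$. By the inequalities of Bernstein and Sobolev, $A:L^{r'}\to L^r$ is bounded for all $r\geq2$. On the range of $\Pi$ we have $H-\lambda=(|D|+B)\mathsf H$. As functions of the commuting operators $D$ and $h$, we therefore have
\[
 \Big|P\Pi\cR(z)-\frac G{2a}\Big|\les A\,\frac{\mathsf H^2+\eps}{\mathsf H^2+\eps^2}\leq A+\Imag G .
\]
For such functions, $|X|\leq Y$ implies $\|X\|_{r'\to r}\leq\|Y\|_{r'\to r}$ by Cauchy--Schwarz. So it suffices to bound $G=iA\int_0^\infty e^{-\eps t}e^{it(B-|D|)}dt$.

If $n=2$, then $q_*=8$. We split $P$ according to the sign of $\xi$, so that $e^{-it|D|}$ becomes a translation. The bound for $G$ follows from \eqref{eq:TT} with $w(t)=e^{-\eps|t|}$, because the Christ--Kiselev lemma \cite{CK} allows us to restrict the integral to $\pm(s-s')>0$.

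Let $n\geq3$. Proposition~\ref{prop:interp}(i) with $r=\frac87$ and $\alpha=\frac{3(n-2)}8$ gives $p_0'=q_*$. Absorbing $e^{-\eps t}$ into $\beta$, we thus have to show
\begin{equation}\label{eq:lift}
 \Big\|A\int\beta(t/T)e^{it(B-|D|)}dt\Big\|_{8/7\to8}\les\|\beta\|_{C^2}T^{-\frac{3(n-2)}8}.
\end{equation}
For $T\leq1$ this follows by comparison with $A$.

For $T\geq1$ we use the angular decomposition of \cite{SSS}. Let $\omega$ run through a maximal $T^{-1/2}$-separated subset of the unit sphere in $\R^d$, and split the symbol of $P$ smoothly into the corresponding sectors. On each sector, $T(|\xi|-\omega\cdot\xi)$ has bounded derivatives with respect to $\omega\cdot\xi$ and $T^{1/2}\xi_\perp$, where $\perp$ denotes the component orthogonal to $\omega$. A Fourier expansion in $t/T$ gives, for $\frac12\leq t/T\leq2$,
\[
 Pe^{-it|D|}=\sum_{\ell\in\mathbb Z}\frac{e^{i\ell t/T}}{1+\ell^2}\sum_\omega\tilde m_\omega(D)\,e^{-it\omega\cdot D}\,m_{\omega,\ell}(D).
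\]
Here $\tilde m_\omega$ is a cutoff equal to $1$ on the sector. The symbols are uniformly bounded and their supports have bounded overlap in $\omega$. Their kernels are bounded by a multiple of
\[
 \kappa_\omega(x)=T^{-\frac{d-1}2}\big(1+|\omega\cdot x|+T^{-1/2}|x_\perp|\big)^{-d-1}.
\]

Fix $\ell$ and put $f_\omega=m_{\omega,\ell}(D)f$, $g_\omega=\tilde m_\omega(D)g$. We write $x=v+s\omega$ with $v\in\omega^\perp$, and cut the $s$-axis into intervals of length $T/8$. Only pairs of intervals with $I-I'\subset[T/4,3T]$ interact. We apply \eqref{eq:TT} with $w(t)=\beta(t/T)e^{i\ell t/T}$ for each $\omega$, each $v$ and each such pair. This bounds the bilinear form of the $\ell$-th term by a multiple of $(1+\ell^2)^{-1}\|\beta\|_{C^2}\Sigma_{8/7}$, where
\[
 \Sigma_r:=\sum_\omega\sum_{(I,I')}\int_{\omega^\perp}\|f_\omega(v+s\omega,y)\|_{L^r(I'\times\R)}\|g_\omega(v+s\omega,y)\|_{L^r(I\times\R)}\,dv .
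\]
Cauchy--Schwarz and Plancherel give $\Sigma_2\les\|f\|_2\|g\|_2$. Since $\kappa_\omega*\kappa_\omega\les\kappa_\omega$,
\[
 \Sigma_1\les\|f\|_1\|g\|_1\sup_x\sum_\omega\int_{T/4}^{3T}\kappa_\omega(x-t\omega)\,dt\les T^{-\frac{d-1}2}\|f\|_1\|g\|_1 .
\]
Indeed, for $|x|\leq T/8$ the sum is $O(T^{-d})$. For $|x|\geq T/8$ each integral is at most a multiple of $T^{-\frac{d-1}2}(1+T^{1/2}\min_\pm|\omega\pm x/|x||)^{-d}$, and the second factor has a bounded sum over $\omega$.

Finally, $\Sigma_r$ is the $L^1(L^r)$-norm of the family of tensor products $f_\omega\otimes g_\omega$, which is bilinear in $(f,g)$. Complex interpolation yields $\Sigma_{8/7}\les T^{-\frac34\cdot\frac{d-1}2}\|f\|_{8/7}\|g\|_{8/7}$. This proves \eqref{eq:lift}.

\medskip
\noindent\textbf{Small frequencies.}
Let $\cY:=L^{q'}+L^1_yL^2_x\subset H^{-1}$. Let $u\in H^2$ have frequencies $|\xi|\leq4a$, and put $f=(H-z)u$. We claim that
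\begin{equation}\label{eq:small}
 \|u\|_{L^\infty_yL^2_x}\les\|f\|_{L^1_yL^2_x},\qquad\|u\|_q\les\|f\|_\cY+\|u\|_{L^\infty_yL^2_x}.
\end{equation}
Together these bound $P_{\leq2a}\cR(z)$ from $L^1_yL^2_x$ to $L^q$. By transposition it is bounded from $L^{q'}$ to $L^\infty_yL^2_x$. The second inequality then gives the desired bound from $L^{q'}$ to $L^q$.

The first inequality follows from Plancherel's theorem once $(h-E-i\eps)^{-1}:L^1\to L^\infty$ is uniformly bounded for $\lambda-16a^2\leq E\leq\lambda$. Let $v=(h-E-i\eps)^{-1}\phi$ and
\[
 X^2:=\|\phi\|_1\big(\|\phi\|_1+\|v\|_\infty+\|v'\|_\infty\big).
\]
Testing the equation with $\bar v$ gives $\eps\|v\|_{H^1}^2\les X^2$. Since $V'\geq0$, the function $F=|v'|^2+(E-V)|v|^2$ satisfies $F'\leq2|v'||\phi+i\eps v|$. Hence $F\leq CX^2$ on $\R$. This gives $|v|+|v'|\les X$ on $\R$ if $\lambda>V_1$, and on $(-\infty,y_0]$ otherwise. In the latter case Gronwall's lemma extends the bound up to $y_1$, and testing with $\bar v$ on $(y_1,\infty)$ gives $\|v\|_{H^1(y_1,\infty)}\les X$. So $\|v\|_\infty\les X$, and the bound on $F$ gives $\|v'\|_\infty\les X$. It follows that $X\les\|\phi\|_1$.

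For the second inequality assume first that $V\leq\lambda-64a^2$ everywhere. For $|\xi|\leq6a$ and intervals $I$ put
\[
 k(y,\xi)=\sqrt{z-V(y)-|\xi|^2},\qquad U_I(\xi)=\exp\Big(i\int_Ik(y,\xi)\,dy\Big).
\]
A smooth cutoff to $|\xi|\leq6a$ is understood in all multipliers. The functions $w_\pm=\hat u_y\pm ik\hat u$ solve $\partial_yw_\pm=\pm ikw_\pm-\hat f\pm ik_y\hat u$. Integrating from $\mp\infty$ gives
\begin{equation}\label{eq:wkb}
 -2ik\hat u(y)=\int_\R U_{[y,y']}\big(\hat f+i\sign(y'-y)k_y\hat u\big)(y')\,dy',
\end{equation}
where $[y,y']$ is the interval between $y$ and $y'$.

The $\xi$-Hessian of $\Real k$ is uniformly negative definite, and all $\xi$-derivatives of $\Imag k$ are $O(\Imag k)$. So the functions $|U_I|$ have uniformly bounded derivatives. Stationary phase and interpolation with $L^2$ give, for any intervals $I,I'$,
\[
 \big\|(U_I|U_{I'}|^2)(D)\big\|_{q'\to q}\les(1+|I|)^{-d(\frac12-\frac1q)} .
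\]
As a function of $|I|$, the right-hand side lies in $L^{q/2}$ because $q>\frac{2(n+1)}{n-1}$. By Young's inequality, the operator with kernel $U_{[y,y']}(D)$ maps $L^{q'}(\R^n)$ to $L^q(\R^n)$. The same estimate and $TT^*$ on each side of $y'$ give $\|U_{[\cdot,y']}(D)\phi\|_{L^q(\R^n)}\les\|\phi\|_{L^2(\R^d)}$. Moreover $1/k(y,\cdot)$ is an $L^q$-multiplier uniformly in $y$, and $|k_y|\les V'\in L^1$. Hence \eqref{eq:wkb} implies the second inequality in \eqref{eq:small}.

If $\lambda<V_1$, the energy estimate in the region $y>y_1$ gives
\[
 \|u\|_{H^1(\{y>y_1+1\})}\les\|f\|_\cY+\|u\|_{L^\infty_yL^2_x}.
\]
This controls the $L^q$-norm there. Let $\vartheta(y)$ be smooth, equal to $1$ for $y\leq y_1+1$ and to $0$ for $y\geq y_1+2$. We apply the case just proved to $\vartheta u$ and the Lipschitz potential $\min\{V,\lambda-64a^2\}$. The error terms are supported in $y_0\leq y\leq y_1+2$, and their $L^1_yL^2_x$-norms are bounded by the right-hand side above. This completes the proof. \qed

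\section{Proof of Theorem~\ref{thm:4}}\label{sec:4}

Let $(p,q)\in\cL(\lambda)$. By duality and interpolation, $(r',r)\in\cL(\lambda)$ where $1-\frac2r=\sigma$. The identity $\eps\cR\cR^*=\Imag\cR$ for $\cR=\cR(\lambda+i\eps)$ gives $\|\cR\|_{2\to r}\les\eps^{-1/2}$. Hence
\[
 \|u\|_r\les T^{1/2}\|(H-\lambda)u\|_2+T^{-1/2}\|u\|_2\qquad(u\in H^2,\ T\geq1).
\]
Suppose that $E\in[V_2,\lambda)$ and $\phi\in H^2(\R)$ satisfy
\begin{equation}\label{eq:quasi}
 \|\phi\|_2+T\|(h-E)\phi\|_2\les L^{1/2},\qquad\|\phi\|_r\gtrsim L^{1/r}.
\end{equation}
We take the Knapp example $u=e^{i\sqrt{\lambda-E}\,x_1}\chi(x_1/T,x'/\sqrt T)\phi(y)$, where $x=(x_1,x')$, and obtain
\begin{equation}\label{eq:knapp}
 T\les(T^{n/2}L)^\sigma .
\end{equation}

(i) Divide $(-\infty,0)$ from right to left into intervals $I_j$ of length $L_j=2^{4^j}$, $j\geq1$. Put $V=c_j:=V_2+2^{-j}(V_1-V_2)$ on $I_j$ and $V=V_1$ on $(0,\infty)$, and let $a_j=c_j-c_{j+1}$. Fix a large $j$ and translate so that $I_j=(0,L)$. Choose $\eta\in(\frac\pi{2L},\frac\pi L)$ with $\eta\cot(\eta L)=-\sqrt{a_{j-1}-\eta^2}$, and put $E=c_j+\eta^2$.

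The solution of $-\phi''+V\phi=E\phi$ that equals $\sin(\eta y)$ on $I_j$ decays on $I_{j-1}$ at the exponential rate $\sqrt{a_{j-1}-\eta^2}$. On $I_{j+1}$ it equals $\frac\eta k\sin(ky)$ with $k^2=a_j+\eta^2$. We cut it off in the middle of $I_{j-1}$, which causes an error smaller than any power of $1/L$. On $I_{j+1}$ we cut it off smoothly on the scale $\ell=a_jL^3$. The squared norm on $I_{j+1}$ is then $O(\eta^2\ell/k^2)=O(L)$, and the error has norm $O(\eta\ell^{-1/2})$. So \eqref{eq:quasi} holds with $T=a_j^{1/2}L^3=L^{3-o(1)}$. Letting $j\to\infty$ in \eqref{eq:knapp} gives $\sigma\geq\frac6{3n+2}$.

(ii), (iii) For $L_{j+1}\geq8L_j$ and $M_j\to\infty$ put
\[
 Q=\sum_jM_j^2L_j^{-2}\,1_{\{L_j\leq|y+4L_j|\leq3L_j\}} .
\]
The ground state of $-\partial_s^2+M^21_{\{|s|>1\}}$ has energy $E_M\in(0,\frac{\pi^2}4)$. It equals $\cos(\sqrt{E_M}s)$ on $[-1,1]$ and decays outside at the rate $\sqrt{M^2-E_M}$. We take $M=M_j$, $L=L_j$, cut it off in $2<|s|<3$ and substitute $s=4+y/L$. This gives \eqref{eq:quasi} with $E=V_2+E_ML^{-2}$ and $T=L^2e^{M/2}$.

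For (ii) choose $M_j=j$, and $L_j$ so large that $w\leq2^{-j}L_j$ on $[-7L_j,-L_j]$. Then $\int wQ<\infty$. For $\sigma=\frac2{n+1}$, \eqref{eq:knapp} reads $T\les L^2$, which is false.

For (iii) choose $L_j=8^j$ and $M_j=\log^2L_j$. Then $T$ exceeds every power of $L$, so \eqref{eq:knapp} forces $\sigma\geq\frac2n$. Inequality \eqref{eq:lower} remains valid for this potential, and with Theorem~\ref{thm:free} it gives $(p,q)\in\cS$. \qed

\section{Proof of Proposition~\ref{prop:decay}}

The main step is the following estimate on the line.

\begin{lem}\label{lem:1D}
For $\Imag z\geq0$, $T>0$ and $r\geq0$ we have
\[
 \Big\|\int\beta(t/T)e^{\frac{ir^2}{4t}}e^{it(z-h)}P_c\,dt\Big\|_{1\to\infty}\les\frac{\|\beta\|_{C^2}}{T^{-1/2}+r/T+\delta(z)^{1/2}} .
\]
\end{lem}
\begin{proof}
Let $\|\beta\|_{C^2}=1$. Absorbing $e^{-t\Imag z}$ into $\beta$ gains the factor $(1+T\Imag z)^{-1/2}$, so we may assume $z=\lambda\in\R$. Put $\Psi(s)=\int\beta(t/T)e^{its+ir^2/4t}dt$. The kernel of our operator is
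\[
 \frac1{2\pi i}\int_\R\Psi(\lambda-E)\,\Gamma_c(E;y,y')\,dE .
\]
Indeed, with $\Gamma_c(E+i\eta)$ in place of $\Gamma_c(E)$ and an extra factor $e^{-\eta t}$ in the operator, this is Fourier inversion. The bound in Proposition~\ref{prop:rep} lets us pass to the limit $\eta\searrow0$.

We insert \eqref{eq:rep}. Since $\Psi(\lambda-\cdot)/k_j\in L^1(\R)$, we may replace $F_j$ by one of the functions \eqref{eq:atoms}. We split the integral at $V_1,V_2$ and substitute $E=V_j\pm k^2$. With $\mu=\lambda-V_j$, this leaves integrals
\[
 \mathcal I_\pm=\int_I\Psi(\mu\mp k^2)e^{i\varphi(k)}dk,\qquad I\subset(0,\infty)\text{ an interval}.
\]
In $\mathcal I_-$ we have $\varphi=0$. In $\mathcal I_+$ the phase $\varphi$ is either linear or equal to $bk+a\sqrt{k^2-V_1+V_2}$, so it is concave. Both statements use that $b=0$ for $j=1$. They are preserved by scaling, so it suffices to prove, for $T=1$,
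\begin{equation}\label{eq:model}
 |\mathcal I_\pm|\les(1+r+|\mu|^{1/2})^{-1}.
\end{equation}

For every $R>0$ we have the elementary bound
\begin{equation}\label{eq:elem}
 \int_0^\infty R^{-2}\big(1+R^{-2}|\mu\mp k^2|\big)^{-2}dk\les(R+|\mu|^{1/2})^{-1}.
\end{equation}
If $r\leq1$, then $|\Psi(s)|\les(1+|s|)^{-2}$, and \eqref{eq:elem} with $R=1$ gives \eqref{eq:model}.

Let $r\geq1$. For $s/r^2\in[\frac1{32},2]$ we use stationary phase \cite[Theorem~7.7.5]{Hor} with the large parameter $r^2$. For other $s$ we integrate by parts twice. The result is
\[
 \Psi(s)=r^{-1}e^{ir\sqrt s}\,\gamma(s/r^2)+O\big(r^{-2}(1+|s|/r^2)^{-2}\big),
\]
where $\gamma(\tau)=c\,\tau^{-3/4}\beta(1/(2\sqrt\tau))$ is supported in $[\frac1{16},1]$. The remainder is covered by \eqref{eq:elem} with $R=r$. In the main term, the amplitude $\gamma((\mu\mp k^2)/r^2)$ has total variation $O(1)$. It is supported where $r^2/16\leq\mu\mp k^2\leq r^2$, and
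\[
 \partial_k^2\big(r\sqrt{\mu\mp k^2}\big)=\mp r\mu\,(\mu\mp k^2)^{-3/2}.
\]

For $\mathcal I_+$ we have $\mu\geq r^2/16$. Since $\varphi$ is concave, the second derivative of the full phase is at most $-\mu/r^2$. Van der Corput's lemma bounds the main term by $C\mu^{-1/2}$, as required. For $\mathcal I_-$ the same argument works if $|\mu|\geq r^2/32$. Otherwise $k\gtrsim r$ on the support, so the first derivative of the phase is monotone and $\gtrsim r$. The main term is then $O(r^{-2})$. This proves \eqref{eq:model}.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:decay}.}
Let $\|\beta\|_{C^2}=1$, and let $m$ be the symbol of $P_N$ or $P_{\leq N}$. The operator in question is a convolution in $x$ with the operator-valued kernel
\[
 K_N(x)=\int\beta(t/T)\,\kappa(t,x)\,e^{it(z-h)}P_c\,dt,\qquad\kappa(t,x)=\int m(\xi)e^{ix\cdot\xi-it|\xi|^2}\frac{d\xi}{(2\pi)^d}.
\]
We have to estimate $\|K_N(x)\|_{1\to\infty}$ uniformly in $x$. If $N^2T\leq1$, the $C^2$-norm of $\kappa(T\,\cdot,x)$ on $[\frac12,2]$ is $O(N^d)$. Lemma~\ref{lem:1D} with $r=0$ gives the required bound $N^dT^{1/2}$.

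For $N^2T\geq1$ we need the bound $N^{-1}T^{-d/2}$. We have $K_N=\check m*K$, where $K$ is defined like $K_N$ with $(4\pi it)^{-d/2}e^{i|x|^2/4t}$ in place of $\kappa$. By Lemma~\ref{lem:1D},
\begin{equation}\label{eq:K}
 \|K(x)\|_{1\to\infty}\les T^{-d/2}\big(T^{-1/2}+|x|/T+\delta(z)^{1/2}\big)^{-1}.
\end{equation}
Since $\|\check m\|_1\les1$, this settles the case of $P_{\leq N}$.

For $P_N$ and $|x|\geq NT/4$ we split the convolution at $|x'|=NT/8$. The claim follows from \eqref{eq:K} and $\int_{|x'|>NT/8}|\check m(x')|\,dx'\les(N^2T)^{-1/2}$. If $|x|\leq NT/4$, then $|x-2t\xi|\geq NT/4$ on the support of $m$. Integration by parts in $\xi$ bounds the $C^2$-norm of $\kappa(T\,\cdot,x)$ by a multiple of $N^d(N^2T)^{-n/2}$. Lemma~\ref{lem:1D} with $r=0$ finishes the proof. \qed

\section{Proof of Proposition~\ref{prop:interp}}

For smooth $b$ on $(0,\infty)$ with $|t^\ell b^{(\ell)}(t)|\les1$ for $\ell\leq2$, put
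\[
 S[b]:=A\int_0^\infty b(t)e^{it(z-\mathsf H)}dt .
\]
We have to estimate $S[1]$. Fix $0\leq\rho\in C_c^\infty((\frac12,2))$ with $\sum_T\rho(t/T)=1$ for $t>0$, where $T$ runs through $2^{\mathbb Z}$. Let $|f|\leq1_X$ and $|g|\leq1_Y$ for sets $X,Y$ of finite measure.

We decompose $b$ dyadically. Then \eqref{eq:hyp} and the trivial $L^2$-bound give
\begin{equation}\label{eq:first}
 |\langle S[b]f,f\rangle|\les\sum_T\min\{T^{-\alpha}|X|^{2/r},\,T|X|\}\les|X|^{2/s}
\end{equation}
with $s=p_0$. In case (ii) direct summation gives $\|S[b]\|_{1\to\infty}\les1$, so the final bound in \eqref{eq:first} also holds with $s=1$.

Let $S_T=S[\rho(\cdot/T)]$. Since $A^2\leq A$,
\[
 S_T^*S_T=S_TS_T^*\leq2T\Real S[b],\qquad b(t)=\int\rho(\tau)\rho(\tau+t/T)e^{-2\tau T\Imag z}\,d\tau .
\]
This $b$ satisfies the derivative bounds uniformly in $T$ and $z$. Hence $\|S_Tf\|_2=\|S_T^*f\|_2\les T^{1/2}|X|^{1/s}$. Using \eqref{eq:hyp} once more, we obtain
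\begin{align*}
 |\langle S[1]f,g\rangle|&\les\sum_T\min\big\{T^{-\alpha}|X|^{\frac1r}|Y|^{\frac1r},\,T^{\frac12}|X|^{\frac1s}|Y|^{\frac12}\big\}\\
 &\les|X|^{\frac{1/r+2\alpha/s}{1+2\alpha}}\,|Y|^{\frac{1/r+\alpha}{1+2\alpha}} .
\end{align*}
The same holds with $X$ and $Y$ exchanged. For $s=p_0$ the two exponents are different and have mean $1/p_0$. So (i) follows from these two restricted weak type estimates by real interpolation.

In case (ii), the choices $s=p_0$ and $s=1$ give restricted weak type at
\[
 \Big(\frac1p,\frac1q\Big)=\Big(\frac{n^2+4n-1}{2n(n+1)},\frac{n-1}{2n}\Big)\quad\text{and}\quad\Big(1,\frac{n-1}{2n}\Big),
\]
and at the two dual points. Together with $(1,0)$, these are the vertices of the pentagon that represents $\mathcal P_n$. Real interpolation gives strong type in its interior and on the open edge $\sigma=\frac2{n+1}$. On the edge $q=\infty$, the operator maps $L^1$ and $L^{2n/(n+1),1}$ to $L^\infty$. The sum of these spaces contains $L^p$ for $1\leq p<\frac{2n}{n+1}$. The edge $p=1$ follows by applying this to the adjoint. \qed

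\end{document}
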